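\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\M}{\boldsymbol M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\mob}{\text{\rm M\"ob}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
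\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\title[Classification of homogeneous tuples]{Classification of Homogeneous Tuples in the Cowen-Douglas Class over the Poly-disc and over All Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cowen-Douglas class, homogeneous operators, homogeneous vector bundles, Siegel domains, similarity}

\begin{abstract}
We classify the homogeneous tuples of arbitrary rank in the Cowen-Douglas class of an arbitrary bounded symmetric domain, both up to unitary equivalence and up to similarity.

Every such tuple is similar to a direct sum of the basic tuples attached to irreducible representations of the isotropy group, and the summands are unique. This answers a question of Kor\'anyi and Misra, who obtained such a decomposition for the Euclidean ball.

For the poly-disc, we give explicit reproducing kernels for all the tuples in $\mathrm B_r(\DD^n)$ homogeneous under $\mob^n$ or $\Aut(\DD^n)$, for all $r$ and $n$. Deb and Hazra had settled the case $r\le 3$. For $n\geq 2$, an irreducible $\Aut(\DD^n)$-homogeneous tuple has rank $1$ or rank at least $n+1$. Those of rank $n+1$ form two families, and every rank greater than $n^2+n$ occurs.
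\end{abstract}

\maketitle

\section{Introduction}

Let $\cD\subset\CC^n$ be a bounded symmetric domain, possibly reducible, in its Harish-Chandra realization, and let $G$ be the identity component of $\Aut(\cD)$. For the poly-disc $\DD^n$, the group $G$ is the product $\mob^n$ of $n$ M\"obius groups. A commuting tuple $\boldsymbol T=(T_1,\dots,T_n)$ of bounded operators on a Hilbert space $\cH$, with Taylor spectrum in $\overline{\cD}$, is \emph{homogeneous} under a subgroup of $\Aut(\cD)$ if $g(\boldsymbol T)$ and $\boldsymbol T$ are unitarily equivalent for each $g$ in that subgroup. When no subgroup is named, we mean $G$.

The Cowen-Douglas class $\mathrm B_r(\cD)$ of \cite{CD,CS} consists of the commuting tuples for which the operators $h\mapsto((T_j-w_j)h)_{j=1}^n$, $w\in\cD$, have the following properties:
\begin{itemize}
\item each has closed range;
\item each has a kernel of dimension $r$;
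\item these kernels together span a dense subspace of $\cH$.
\end{itemize}
It is convenient to work with adjoints. We write $\M\in\mathrm B_r^*(\cD)$ if $\M^*\in\mathrm B_r(\cD^*)$, where $\cD^*=\{\bar z:z\in\cD\}$. Nothing is lost, since $\M$ is homogeneous over $\cD$ exactly when $\M^*$ is homogeneous over $\cD^*$.

Kor\'anyi and Misra classified the homogeneous operators in $\mathrm B_r(\DD)$ in \cite{KM08,KM11}. In \cite{KM16,KM19} they described the homogeneous tuples over the Euclidean ball and showed that these are similar to direct sums of basic ones. The introduction of \cite{KM19} leaves open whether this holds for other domains. For irreducible domains of higher rank, line bundles are treated in \cite{BM,AZ} and certain vector bundles in \cite{MU}.

For the poly-disc, Deb and Hazra \cite{DH1} classified the irreducible tuples of rank $r\le3$ homogeneous under $\mob^n$ and under $\Aut(\DD^n)$; see also \cite{De}. They later constructed a family of examples of every rank \cite{DH2}. Their main question and that of Kor\'anyi and Misra both lead to the following one.

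\smallskip
\textit{Main Question:} For arbitrary $\cD$ and $r$, which tuples in $\mathrm B^*_r(\cD)$ are homogeneous, and when are two of them unitarily equivalent or similar?
\smallskip

To state the answer, let $\fg^\CC=\fp^++\fk^\CC+\fp^-$ be the usual decomposition of the complexified Lie algebra of $G$, and put $\fb=\fk^\CC+\fp^-$. A representation $\rho$ of $\fb$ on a finite dimensional inner product space $V$ is \emph{hermitian} if $\rho(\fk)$ consists of skew-adjoint operators. It is \emph{regular} if every irreducible constituent $\tau$ of $\rho|_\fk$ lies in the continuous part of the Wallach set (Definition \ref{def:regular}). These $\tau$ are known explicitly \cite{EHW,Ja}; for $\DD^n$ they are the characters indexed by $(0,\infty)^n$. In Section \ref{sec:construction}, each regular hermitian $\rho$ is assigned a Hilbert space $\cH_\rho\subset\Hol(\cD,V)$. Let $\M_\rho$ be the tuple of multiplications by the coordinate functions on it.

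\begin{thm}\label{thm:main}
Let $\cD$ be any bounded symmetric domain and let $r\geq1$.
\begin{itemize}
\item[(a)] The map $\rho\mapsto\M_\rho$ is a bijection from the unitary equivalence classes of regular hermitian representations of $\fb$ of dimension $r$ onto the unitary equivalence classes of homogeneous tuples in $\mathrm B_r^*(\cD)$.
\item[(b)] The tuple $\M_\rho$ is irreducible if and only if $\rho$ is not an orthogonal sum of two non-zero representations.
\item[(c)] The tuples $\M_\rho$ and $\M_{\rho'}$ are similar if and only if $\rho|_\fk$ and $\rho'|_\fk$ are equivalent. In particular, $\M_\rho$ is similar to $\bigoplus\M_\tau$, where $\rho|_\fk=\bigoplus\tau$ with each $\tau$ irreducible and extended by zero on $\fp^-$.
\end{itemize}
\end{thm}

Sections \ref{sec:bundles} and \ref{sec:construction} reduce the problem to the study of the spaces $\cH_\rho$. This reduction, including the intertwining operator $\Gamma$, is due to Kor\'anyi and Misra \cite{KM19} for irreducible $\cD$. We include short proofs that apply to every $\cD$.

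The main step is in Section \ref{sec:siegel}. After a Cayley transform, a group of affine maps acts transitively, and its multiplier does not involve $\rho(\fp^-)$. We show that the kernel of $\cH_\rho$ lies in the \emph{interior} of the finite dimensional cone of positive kernels that are quasi-invariant under this group. The tool is the Laplace transform, as used in \cite{VR,Is} for scalar kernels and in \cite{Cl,HN} for matrix valued kernels on tube domains.

Theorem \ref{thm:main} is proved in Section \ref{sec:classification}. In Section \ref{sec:polydisc} we make it explicit for the poly-disc and treat the group $\Aut(\DD^n)$.

\section{Homogeneous vector bundles and quasi-invariant kernels}\label{sec:bundles}

We regard $\cD$ as a subset of $\fp^+$. Let $\KK\subset G$ be the stabilizer of $0$, let $G^\CC$ be the adjoint group of $\fg^\CC$, and let $\tilde G$ be the universal cover of $G$. Whenever $g\exp z\in P^+\KK^\CC P^-$, write $g\exp z=\exp(gz)\,b(g,z)$ with $b(g,z)\in\KK^\CC P^-$. After lifting $b$ to the universal covers, a hermitian representation $(\rho,V)$ gives a cocycle $J_\rho(g,z)=\rho(b(g,z))$ and an action
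\[
(U_gf)(gz)=J_\rho(g,z)f(z),\qquad g\in\tilde G,\quad f\in\Hol(\cD,V).
\]
Every $\tilde G$-homogeneous hermitian holomorphic vector bundle has a trivialization in which the action on sections has this form; see \cite[Section 1]{KM19} and \cite[Section 4]{DH1}. The complexified derivative $\pi=\pi_\rho$ of $U$ is
\begin{equation}\label{eq:pi}
\pi(X)=\begin{cases}-\partial_X,&X\in\fp^+,\\
\rho(X)-\partial_{[X,z]},&X\in\fk^\CC,\\
\rho(X)-\rho([z,X])-\frac12\partial_{[z,[z,X]]},&X\in\fp^-.\end{cases}
\end{equation}
It preserves the space $\cP(V)$ of $V$-valued polynomials. We write $\rho^0$ for the representation that equals $\rho$ on $\fk^\CC$ and vanishes on $\fp^-$.

A Hilbert space $\cH\subset\Hol(\cD,V)$ with continuous point evaluations is \emph{invariant} if each $U_g$ is unitary on it. Equivalently, its reproducing kernel is quasi-invariant:
\begin{equation}\label{eq:qi}
K(gz,gw)=J_\rho(g,z)K(z,w)J_\rho(g,w)^*.
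\end{equation}
Then $U$ is strongly continuous, as one checks on the kernel functions. We call $\cH$ \emph{full} if it contains $\cP(V)$. In that case the identity
\[
U_{\exp tX}f-f=\int_0^tU_{\exp sX}\pi(X)f\,ds,\qquad X\in\fg,\quad f\in\cP(V),
\]
holds in $\cH$, so $\pi(\fg)$ is skew-symmetric on $\cP(V)$. We write $K\succeq0$ when a kernel $K$ is non-negative definite.

Let $Z\in i\fk$ be the central element with $\operatorname{ad}Z=\pm1$ on $\fp^\pm$. The operator $A=-\rho(Z)$ is self-adjoint, and $\rho(\fp^-)$ raises its eigenvalues by one. Put $N=-\pi(Z)=A+\sum z_j\partial_j$. The operators
\[
(e^{i\theta N}f)(z)=e^{i\theta A}f(e^{i\theta}z)
\]
belong to $U(\tilde G)$. Regrouping the Taylor series, write $f=\sum_\nu f_\nu$, where $f_\nu$ is a polynomial and $Nf_\nu=\nu f_\nu$. If $f$ lies in an invariant space $\cH$, the mean ergodic theorem shows that $f_\nu$ is the orthogonal projection of $f$ onto the $\nu$-eigenspace of $N$ in $\cH$. Thus $f_\nu\in\cH$, and $\cH\cap\cP(V)$ is dense in $\cH$.

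\begin{lem}\label{lem:model}
Every homogeneous tuple $\M\in\mathrm B_r^*(\cD)$ is unitarily equivalent to the multiplication tuple on a full invariant space, for some hermitian representation of dimension $r$.
\end{lem}

\begin{proof}
By \cite{CD,CS}, the spaces $\cH/\sum(M_j-w_j)\cH$ form a hermitian holomorphic vector bundle $E$ of rank $r$. The space $\cH$ becomes a space of sections of $E$ with surjective evaluations, and $M_j$ becomes multiplication by $z_j$.

The bundle $E$ is homogeneous under $\tilde G$; see \cite[Theorem 4.1]{KM16} and \cite[Theorem 4.1]{DH1}. Irreducibility of $\cD$ plays no role here: the isometric holomorphic automorphisms of $E$ covering elements of $G$ form a Lie group that maps onto $G$, and Levi's theorem lifts $\fg$ to its Lie algebra. The action preserves the reproducing kernel on the diagonal, hence everywhere. So we may take $\cH$ to be an invariant subspace of $\Hol(\cD,V)$.

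Let $Av=\nu v$ and choose $f\in\cH$ with $f(0)=v$. Then $f_\nu\in\cH$, and $f_\nu-v$ is a polynomial whose coefficients lie in eigenspaces of $A$ with eigenvalues less than $\nu$. Since $\cH$ is stable under multiplication by the coordinates, induction on $\nu$ gives $v\in\cH$. Hence $\cP(V)\subset\cH$.
\end{proof}

\section{Construction of the Hilbert spaces}\label{sec:construction}

\begin{defn}\label{def:regular}
An irreducible unitary representation $(\tau,V_\tau)$ of $\fk$, extended by zero on $\fp^-$, is \emph{regular} if $\Hol(\cD,V_\tau)$ contains a full invariant space. A hermitian representation $\rho$ is \emph{regular} if all irreducible constituents of $\rho|_\fk$ are regular.
\end{defn}

The explicit list of regular $\tau$ from \cite{EHW,Ja} is not used in our proofs.

\begin{prop}\label{prop:construction}
A hermitian representation $(\rho,V)$ admits a full invariant space if and only if it is regular. In that case there is exactly one such space, denoted $\cH_\rho$, whose inner product on the constant functions is the given inner product of $V$.
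\end{prop}

\begin{proof}
Take a composition series $V=V_0\supset V_1\supset\cdots$ of $\rho$. Since $\rho(\fp^-)$ raises the eigenvalues of $A$, it acts by zero on the factors. So the factors are the constituents $\tau$ of $\rho|_\fk$. If $\cH$ is full and invariant, so is the image of $\cH\cap\Hol(\cD,V_i)$ in $\Hol(\cD,V_i/V_{i+1})$, with the quotient norm. Hence $\rho$ is regular.

Conversely, let $\rho$ be regular, and consider the map
\begin{equation}\label{eq:verma}
S(\fp^-)\otimes V\longrightarrow\cP(V),\qquad X_1\cdots X_k\otimes v\longmapsto\pi_\rho(X_1)\cdots\pi_\rho(X_k)v.
\end{equation}
If $\rho=\tau$ is irreducible, this map preserves degrees. In a full invariant space, the adjoints of the operators $\pi(\fp^-)$ are the directional derivatives. So a homogeneous polynomial of degree $k$ orthogonal to the range has vanishing derivatives of order $k$, and is zero. Thus \eqref{eq:verma} is onto, and it is bijective by counting dimensions. Using the composition series, we see that it is bijective for every regular $\rho$.

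It follows that $\pi_{\rho^0}$ and $\pi_\rho$ both make $\cP(V)$ isomorphic to the induced module $\mathcal U(\fg^\CC)\otimes_{\mathcal U(\fk^\CC+\fp^+)}V$. Hence there is a unique linear bijection $\Gamma$ of $\cP(V)$ that fixes the constants and satisfies $\Gamma\pi_{\rho^0}=\pi_\rho\Gamma$. It commutes with $N$, so $(\Gamma f)(0)$ depends only on a jet of $f$ at $0$ of fixed order. It also commutes with translations. Therefore $\Gamma$ is a differential operator with constant coefficients, and so is $\Gamma^{-1}$. Thus $\Gamma$ extends to an automorphism of $\Hol(\cD,V)$, and it intertwines the two actions of the connected group $\tilde G$.

Write $V$ as an orthogonal sum $\bigoplus V_\tau$. Normalize a full invariant space $\cH_\tau$ for each summand so that the constants have the given norm. Put $\cH_{\rho^0}=\bigoplus\cH_\tau$ and $\cH_\rho=\Gamma\cH_{\rho^0}$, with $\Gamma$ declared unitary. This proves existence.

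For uniqueness, \eqref{eq:verma} is onto and $\pi(\fg)$ is skew-symmetric. So the inner product on the constants determines the inner product on the dense subspace $\cP(V)$.
\end{proof}

\section{Quasi-invariant kernels on Siegel domains}\label{sec:siegel}

\subsection{The Cayley transform}
We use the following standard facts \cite{KW,Lo}, \cite[Chapter VI]{FK}. For reducible $\cD$ they are applied in each factor.

Let $e_1,\dots,e_q\in\fp^+$ be a maximal family of orthogonal primitive tripotents, and put $e=\sum e_j$. Any primitive tripotent can serve as $e_1$. Let $(e_j,H_j,f_j)$ be the associated commuting $\mathfrak{sl}_2$-triples, with $H_j\in i\fk$ and $f_j\in\fp^-$. There is a decomposition $\fp^+=\cX^\CC\oplus\cY$, where $\cX$ is a Euclidean Jordan algebra with unit $e$. Its open cone $\Omega$ is self-dual for the trace form $x\cdot\xi$, which we extend bilinearly. Its determinant $\Delta$ vanishes on $\partial\Omega$.

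The Cayley transform $c=\exp\frac\pi4\sum(e_j-f_j)$ maps $\cD$ onto
\[
\cS=\{(z,u)\in\cX^\CC\times\cY:z+\bar z-\Phi(u,u)\in\Omega\},
\]
where $\Phi$ is hermitian, linear in the first variable, and $\Phi(u,u)\in\overline\Omega\setminus\{0\}$ for $u\ne0$. The first component of $c(x,y)$ is $(e+x)(e-x)^{-1}$.

The group $cGc^{-1}$ contains the following affine maps, which generate a connected group acting transitively on $\cS$:
\begin{itemize}
\item[(i)] the translations $(z,u)\mapsto(z+ix,u)$, $x\in\cX$;
\item[(ii)] the maps $(z,u)\mapsto(z+\Phi(u,b)+\frac12\Phi(b,b),u+b)$, $b\in\cY$;
\item[(iii)] the triangular group $\sT=\mathsf N\exp(\sum\RR H_j)\subset\KK^\CC$, where $\mathsf N$ is unipotent. It preserves $\cX$ and $\cY$, and $\Phi(tu,tv)=t\Phi(u,v)$.
\end{itemize}
Both $t\mapsto te$ and $t\mapsto\xi(t):=(t^{-1})^{\top}e$ are diffeomorphisms of $\sT$ onto $\Omega$. If
\begin{equation}\label{eq:gauss}
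t=\mathsf n\exp\Big(-\tfrac12\sum(\log d_j)H_j\Big),\qquad\mathsf n\in\mathsf N,
\end{equation}
then $\log\mathsf n$ and the $d_j$ are rational functions of $\xi(t)$, by the Gauss decomposition. Moreover, $(tx)\cdot e_1=\chi(t)\,x\cdot e_1$ for the character $\chi(t)=d_1^{-1}$.

Transfer functions to $\cS$ by $(C_\rho f)(cz)=J_\rho(c,z)f(z)$. The maps above lie in $P^+\KK^\CC$, so their multipliers on $\cS$ are obtained by applying $\rho$ to their linear parts. They are, respectively,
\begin{equation}\label{eq:mult}
I,\qquad e^{R(b)},\qquad\sigma(t):=\rho(t).
\end{equation}
Here $R(b)$ is $\rho$ applied to the element $(z,u)\mapsto(\Phi(u,b),0)$ of $\fk^\CC$. The operators $R(b)$ are nilpotent, commute with each other, are conjugate linear in $b$, and satisfy
\begin{equation}\label{eq:sigmaR}
\sigma(t)R(b)\sigma(t)^{-1}=R(tb).
\end{equation}
\emph{The multipliers \eqref{eq:mult} are the same for $\rho$ and $\rho^0$.}

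We also need the elements $m_j=\exp(i\pi H_j)\in\tilde G$. Since $\operatorname{Ad}m_j$ fixes every $e_k$ and $f_k$, the action of $m_j$ commutes with the Cayley transform. So $m_j$ acts linearly on $\cS$, with multiplier $e^{i\pi\rho(H_j)}$. On $\cX$ it is an orthogonal map fixing $e$, and $\Phi(m_ju,m_jv)=m_j\Phi(u,v)$.

\subsection{Kernels quasi-invariant under the affine maps}
For $p=(z,u)$ and $p'=(w,v)$ in $\cS$, put
\[
\zeta=\zeta(p,p')=z+\bar w-\Phi(u,v)\in\Omega+i\cX.
\]
It is invariant under the maps (i) and (ii). Let $\Herm(V)$ be the space of self-adjoint operators on $V$. For $W\in\Herm(V)$, set
\[
k_W(p,p')=e^{-\zeta\cdot e}\,e^{R(v)}We^{R(u)^*}.
\]
Let $\{b_a\}$ be an orthonormal basis of $\cY$ for $\Phi(u,v)\cdot e$, with coordinates $u_a$, and let $R_a=R(b_a)$. In multi-index notation, define the finite sums
\[
Q=\exp\Big(\sum_aR_a\frac{\partial}{\partial u_a}\Big),\qquad
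\Theta(W)=\sum_\beta\frac{R^\beta W(R^\beta)^*}{\beta!}.
\]
Both $Q$ and $\Theta$ are unipotent, hence invertible. If $\cY=0$, as for the poly-disc, both are the identity.

\begin{lem}\label{lem:fock}
Let $W=\Theta(W_0)$. Then $k_W\succeq0$ if and only if $W_0\geq0$. Moreover, if $W_0\eta=0$, then $\eta^*Q^{-1}k_W(\cdot,p')=0$ for all $p'$.
\end{lem}

\begin{proof}
Applying $Q$ to $e^{-\zeta\cdot e}W_0$ in the first variable gives $e^{-\zeta\cdot e}e^{R(v)}W_0$. Next apply $Q$ in the second variable, that is, apply $k\mapsto\sum_\alpha\frac1{\alpha!}(\bar\partial_v^\alpha k)(R^\alpha)^*$. The result is
\[
e^{-\zeta\cdot e}e^{R(v)}\sum_\alpha\frac{(R+u)^\alpha W_0(R^\alpha)^*}{\alpha!}=k_W(p,p').
\]
Applying $Q$ or $Q^{-1}$ in both variables preserves positivity, which proves the first assertion. The same computation shows that $Q^{-1}k_W(\cdot,p')$ has $W_0$ as a left factor, which proves the second.
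\end{proof}

In the next lemma, $\sigma$ may be any continuous representation of $\sT$ on $V$ satisfying \eqref{eq:sigmaR}. A hermitian sesqui-holomorphic kernel on $\cS$ is called \emph{$\sigma$-invariant} if it is quasi-invariant under (i)--(iii) with the multipliers $I$, $e^{R(b)}$, $\sigma(t)$. By transitivity and polarization, such a kernel is determined by its value at $(o,o)$, where $o=(e/2,0)$. Let $dt$ be a left Haar measure on $\sT$.

\begin{lem}\label{lem:param}
Suppose that, with the Hilbert-Schmidt norm,
\begin{equation}\label{eq:conv}
\int_\sT e^{-e\cdot\xi(t)}\|\sigma(t)\|^2\,dt<\infty.
\end{equation}
Then
\[
L_W(p,p')=\int_\sT\sigma(t)\,k_W(t^{-1}p,t^{-1}p')\,\sigma(t)^*\,dt
\]
defines a linear bijection $W\mapsto L_W$ from $\Herm(V)$ onto the space of $\sigma$-invariant kernels. If $\Theta^{-1}(W)\geq0$, then $L_W\succeq0$.
\end{lem}

\begin{proof}
By \eqref{eq:sigmaR}, the integrand equals
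\begin{equation}\label{eq:integrand}
e^{-\zeta\cdot\xi(t)}e^{R(v)}\sigma(t)W\sigma(t)^*e^{R(u)^*}.
\end{equation}
By left invariance, \eqref{eq:conv} remains true with $e\cdot\xi(t)$ replaced by $y\cdot\xi(t)$ for any $y\in\Omega$. So the integral converges locally uniformly and defines a $\sigma$-invariant kernel. The map $W\mapsto L_W$ is injective by uniqueness of Laplace transforms. It is onto because its target has dimension at most $\dim\Herm(V)$. The last assertion follows from Lemma \ref{lem:fock}.
\end{proof}

\subsection{The kernel of a full invariant space}
From now on $\sigma$ is as in \eqref{eq:mult}.

\begin{thm}\label{thm:interior}
Let $\rho$ be regular and let $K$ be the reproducing kernel of $C_\rho\cH_\rho$. Then \eqref{eq:conv} holds, and $K=L_{\Theta(W_0)}$ for an invertible positive operator $W_0$.
\end{thm}

\begin{proof}
\textit{Step 1: a Laplace representation.} Invariance under (i) gives $K((z,0),(w,0))=F(z+\bar w)$ with $F$ holomorphic on $\Omega+i\cX$. Invariance under (ii) gives
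\[
K(p,p')=e^{R(v)}F(\zeta)e^{R(u)^*}
\]
on the diagonal, hence everywhere. Since $F(z+\bar w)\succeq0$, Bochner's theorem for tubes \cite{Ne} gives a unique measure $\mu$ on $\cX$, with values in the positive operators on $V$, such that
\[
F(\zeta)=\int_\cX e^{-\zeta\cdot\xi}\,d\mu(\xi).
\]

We have $F(t\zeta)=\sigma(t)F(\zeta)\sigma(t)^*$ for $t\in\sT$. Since $\sT$ contains the dilations of $\cX$, for each $y\in\Omega$ the function $F(sy)$ grows at most polynomially as $s\to\infty$. Hence $\mu$ is supported in $\overline\Omega$.

Identify $\Omega$ with $\sT$ by $t\mapsto\xi(t)$. By uniqueness of $\mu$, the measure $\sigma(t)^{-1}d\mu(t)(\sigma(t)^*)^{-1}$ on $\sT$ is left invariant. Therefore
\begin{equation}\label{eq:density}
d\mu|_\Omega=\sigma(t)W\sigma(t)^*\,dt
\end{equation}
for some $W\geq0$. Put $W_0=\Theta^{-1}(W)$.

\smallskip
\textit{Step 2: $W_0\geq0$.} Take finitely many points $p_k=(z_k,u_k)\in\cS$ and vectors $\eta_k\in V$. The translations (i) act unitarily, so
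\[
x\longmapsto\sum_{k,l}\langle K((z_k+ix,u_k),p_l)\eta_l,\eta_k\rangle
\]
is a positive definite function on $\cX$. It is the Fourier transform of the measure
\[
\sum_{k,l}e^{-\zeta(p_k,p_l)\cdot\xi}\big\langle e^{R(u_l)}d\mu(\xi)e^{R(u_k)^*}\eta_l,\eta_k\big\rangle,
\]
which is therefore non-negative. By \eqref{eq:density} this measure has a continuous density on $\Omega$. Evaluating the density at $\xi=e$ gives $k_W\succeq0$. By Lemma \ref{lem:fock}, $W_0\geq0$.

\smallskip
\textit{Step 3: $W_0$ is invertible.} Suppose it is not. We shall find a non-zero differential operator that annihilates $C_\rho\cH_\rho$.

Quasi-invariance under $m_j$, applied to the density of $\mu$ at $e$, shows that $W$ commutes with the unitary $e^{i\pi\rho(H_j)}$. Conjugation by this unitary sends $R(b)$ to $R(m_jb)$. It commutes with $\Theta$, because $\{m_jb_a\}$ is again orthonormal and $\Theta$ does not depend on the orthonormal basis. So $W_0$ commutes with every $e^{i\pi\rho(H_j)}$, and $\ker W_0$ contains a joint eigenvector $\eta\neq0$ of these unitaries. The eigenvalues of $\rho(H_j)$ that occur in $\eta$ then lie in a single class $2\alpha_j+2\mathbb Z$. In the notation of \eqref{eq:gauss}, the non-zero row vector
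\[
\omega(\xi)=\prod_jd_j^{-\alpha_j}\,\eta^*\sigma(t)^{-1}
=\eta^*\prod_jd_j^{\,\rho(H_j)/2-\alpha_j}\,\sigma(\mathsf n)^{-1}
\]
involves only integer powers of the $d_j$, and it is polynomial in $\log\mathsf n$. Thus it is a rational function of $\xi=\xi(t)$.

Let $Q_\xi=\exp\big(\sum_aR(tb_a)\partial_{tb_a}\big)$. The basis $\{tb_a\}$ is orthonormal for $\Phi(u,v)\cdot\xi$. So, in a fixed basis, the exponent is given by the inverse Gram matrix of this form. Hence the coefficients of $Q_\xi^{-1}$ are rational in $\xi$. By \eqref{eq:sigmaR},
\[
Q_\xi^{-1}\big(\sigma(t)\,f\circ t^{-1}\big)=\sigma(t)(Q^{-1}f)\circ t^{-1}.
\]
Lemma \ref{lem:fock} now shows that $\omega(\xi)Q_\xi^{-1}$ annihilates \eqref{eq:integrand} as a function of $p$.

Choose a non-zero polynomial $h$ that clears all denominators, and put
\[
P(\xi,\partial_u)=\Delta(\xi)h(\xi)\,\omega(\xi)Q_\xi^{-1}.
\]
This is a non-zero polynomial in $\xi$ and $\partial_u$, and it vanishes for $\xi\in\partial\Omega$. Differentiating under the integral sign,
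\[
P(-\partial_z,\partial_u)K(p,p')=\int_{\overline\Omega}P(\xi,\partial_u)\Big(e^{-\zeta\cdot\xi}e^{R(v)}\,d\mu(\xi)\,e^{R(u)^*}\Big)=0.
\]
So $P(-\partial_z,\partial_u)$ annihilates $C_\rho\cH_\rho$. But $\cH_\rho$ contains the polynomials, so $C_\rho\cH_\rho$ is dense in $\Hol(\cS,V)$. This is a contradiction.

\smallskip
\textit{Step 4: $\mu$ has no mass on $\partial\Omega$.} We have $W=\Theta(W_0)\geq W_0\geq\delta I$ for some $\delta>0$. Since $F(e)$ is finite, \eqref{eq:density} implies \eqref{eq:conv}. By Lemma \ref{lem:param}, $K=L_{W'}$ for some $W'\in\Herm(V)$. Uniqueness of Laplace transforms gives $\mu(\partial\Omega)=0$ and $W'=W$.
\end{proof}

\begin{prop}\label{prop:epsilon}
With $K$ as in Theorem \ref{thm:interior}, $(\zeta\cdot e_1)^\epsilon K\succeq0$ for all sufficiently small $\epsilon>0$.
\end{prop}

\begin{proof}
The kernel $K_\epsilon=(\zeta\cdot e_1)^\epsilon K$ is $\sigma_\epsilon$-invariant for $\sigma_\epsilon=\chi^{\epsilon/2}\sigma$, and $K_\epsilon(o,o)=K(o,o)$.

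We first check \eqref{eq:conv} for $\sigma_\epsilon$. Write $t=t'\exp(-\frac12(\log s)H_1)$ with $t'\in\ker\chi$ and $s>0$. Then $dt=s^\kappa\,ds\,dt'$ for some real $\kappa$. If $P_\nu$ are the spectral projections of the self-adjoint operator $\rho(H_1)$, then
\[
e\cdot\xi(t)=s+(t'^{-1}e)\cdot(e-e_1),\qquad
\|\sigma_\epsilon(t)\|^2=\sum_\nu s^{-\nu-\epsilon}\|\sigma(t')P_\nu\|^2.
\]
So the integral \eqref{eq:conv} for $\sigma_\epsilon$ is a finite sum
\[
\sum_\nu c_\nu\int_0^\infty s^{\kappa-\nu-\epsilon}e^{-s}\,ds,
\]
with $c_\nu\in(0,\infty]$ independent of $\epsilon$. Finiteness at $\epsilon=0$ gives $c_\nu<\infty$ and $\kappa-\nu>-1$. Hence the sum is finite for small $\epsilon$.

Lemma \ref{lem:param}, applied to $\sigma_\epsilon$, gives $K_\epsilon=L^{(\epsilon)}_{W(\epsilon)}$. The linear maps $W\mapsto L^{(\epsilon)}_W(o,o)$ are invertible, and they are continuous in $\epsilon$ by dominated convergence. Therefore $\Theta^{-1}(W(\epsilon))\to W_0$ as $\epsilon\to0$. Since $W_0$ is positive and invertible, $\Theta^{-1}(W(\epsilon))\geq0$ for small $\epsilon$, and then $K_\epsilon\succeq0$.
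\end{proof}

\section{Classification of homogeneous tuples in $\mathrm B_r^*(\cD)$}\label{sec:classification}

Throughout this section, $\rho$ and $\rho'$ are regular hermitian representations.

\subsection{Boundedness and homogeneity}

\begin{thm}\label{thm:equal}
The spaces $\cH_\rho$ and $\cH_{\rho^0}=\bigoplus\cH_\tau$ are equal as sets, and their norms are equivalent.
\end{thm}

\begin{proof}
The maps $W\mapsto L_W$ and $\Theta$ are the same for $\rho$ and $\rho^0$. Any two invertible positive operators on $V$ are bounded by multiples of each other. By Theorem \ref{thm:interior} and Lemma \ref{lem:param}, the same is then true of the kernels of $C_\rho\cH_\rho$ and $C_{\rho^0}\cH_{\rho^0}$ in the order $\succeq$. So these two spaces coincide and have equivalent norms.

Write $b(c,z)=k(z)\exp Y(z)$, where $k(z)\in\KK^\CC$ and $Y:\cD\to\fp^-$ is holomorphic. We have shown that multiplication by
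\[
J_{\rho^0}(c,z)^{-1}J_\rho(c,z)=\exp\rho(Y(z))
\]
is a bounded invertible operator from $\cH_\rho$ to $\cH_{\rho^0}$. Conjugate it by $e^{i\theta N}$, which is unitary on both spaces. The result is multiplication by $\exp\big(e^{i\theta}\rho(Y(e^{i\theta}z))\big)$, whose mean over $\theta\in[0,2\pi]$ is $I$. Hence the identity map is bounded from $\cH_\rho$ to $\cH_{\rho^0}$. The same argument with $-Y$ gives the opposite direction.
\end{proof}

To prove boundedness we split off a small power of a scalar kernel, a device from \cite{KM08} that is also used in \cite{DH1,DH2}. For irreducible domains of higher rank, small powers of the Bergman kernel are not positive, so we use $(\zeta\cdot e_1)^{-\epsilon}$ instead.

\begin{thm}\label{thm:bounded}
The tuple $\M_\rho$ is bounded and homogeneous, and it belongs to $\mathrm B_r^*(\cD)$ with $r=\dim V$.
\end{thm}

\begin{proof}
\textit{Boundedness.} Fix $\epsilon\in(0,1)$ as in Proposition \ref{prop:epsilon}. On $\cS$, put $a(p)=z\cdot e_1$ and $\varphi=(a-1)/(a+1)$. The form $\Phi(u,v)\cdot e_1$ is positive semi-definite, and
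\[
(\zeta\cdot e_1)^{-\epsilon}=\sum_{m\geq0}\frac{(\epsilon)_m}{m!}\big(\Phi(u,v)\cdot e_1\big)^m\big(a(p)+\overline{a(p')}\big)^{-\epsilon-m}.
\]
The series converges because $\Phi(u,u)\cdot e_1<2\operatorname{Re}a(p)$. Also,
\[
a(p)+\overline{a(p')}=\tfrac12(a(p)+1)\big(1-\varphi(p)\overline{\varphi(p')}\big)\big(\overline{a(p')}+1\big).
\]
On the space over $\DD$ with kernel $(1-z\bar w)^{-\alpha}$, $\alpha\geq\epsilon$, multiplication by $z^k$ has squared norm
\[
\sup_{l\geq0}\frac{(l+1)_k}{(l+\alpha)_k}\leq\frac{k!}{(\epsilon)_k}=:\beta_k.
\]
Applying this to each term of the series gives
\[
\big(\beta_k-\varphi(p)^k\overline{\varphi(p')}^{\,k}\big)(\zeta\cdot e_1)^{-\epsilon}\succeq0.
\]
Multiply by $(\zeta\cdot e_1)^\epsilon K\succeq0$. It follows that $(\varphi\circ c)^k$ is a multiplier of $\cH_\rho$ of norm at most $\beta_k^{1/2}$.

The function $\varphi\circ c$ vanishes at $0$, and its linear term is $\ell(x,y)=x\cdot e_1$. Thus
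\[
\ell(z)^k=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}(\varphi\circ c)^k(e^{i\theta}z)\,d\theta,\qquad z\in\cD.
\]
Rotations preserve the norms of scalar multipliers, so $\|M_\ell^k\|^2\leq\beta_k$. Since $\beta_k$ grows polynomially, $M_\ell$ is bounded and has spectral radius at most $1$.

As $e_1$ runs over the primitive tripotents, the functionals $\ell$ span the dual of $\fp^+$, and $\overline\cD$ is the intersection of the sets $\{|\ell|\leq1\}$. Hence $\M_\rho$ is bounded. By the spectral mapping theorem, its Taylor spectrum lies in $\overline\cD$.

\smallskip
\textit{Homogeneity.} Let $\psi$ be holomorphic near the convex set $\overline\cD$. Polynomial approximation shows that $\psi(\M_\rho)$ is multiplication by $\psi$. Therefore $g(\M_\rho)=U_g^{-1}\M_\rho U_g$ for $g\in\tilde G$.

\smallskip
\textit{The Cowen-Douglas property.} Since $\cH_\rho$ contains the constants, it suffices to prove that
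\begin{equation}\label{eq:gleason}
\sum_j(z_j-w_j)\cH_\rho=\{f\in\cH_\rho:f(w)=0\},\qquad w\in\cD.
\end{equation}
By Theorem \ref{thm:equal} we may assume that $\rho=\tau$ is irreducible. The spaces $\cP_k$ of homogeneous polynomials of degree $k$ are then mutually orthogonal.

For $X\in\fk$, the operator $\pi(X)$ is skew-adjoint on $\cP_k$ with eigenvalues $O(k+1)$, so its norm there is $O(k+1)$. On polynomials, $[\partial_j,\partial_j^*]\in\pi(\fk^\CC)$. Hence
\[
\|\partial_j|_{\cP_{k+1}}\|^2=\|\partial_j^*|_{\cP_k}\|^2\leq\|\partial_j|_{\cP_k}\|^2+O(k+1),
\]
and so $\|\partial_j|_{\cP_k}\|=O(k)$. Let $f=\sum_{k\geq1}f^{(k)}\in\cH_\tau$ with $f^{(k)}\in\cP_k$. Then $h_j=\sum_kk^{-1}\partial_jf^{(k)}$ lies in $\cH_\tau$, and $f=\sum z_jh_j$. This proves \eqref{eq:gleason} for $w=0$.

Now let $f(w)=0$, and choose $g\in\tilde G$ with $gw=0$. The case just proved, applied to $U_gf$, gives $f\in\sum g_j\cH_\tau$, where $g_j$ are the components of $g$. By convexity, $g_j(z)=\sum_k(z_k-w_k)\psi_{jk}(z)$ with $\psi_{jk}$ holomorphic near $\overline\cD$. These functions are multipliers, and \eqref{eq:gleason} follows.
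\end{proof}

By \eqref{eq:gleason}, a bounded operator $B$ intertwining $\M_\rho$ with $\M_{\rho'}$ is multiplication by the holomorphic function $\Psi$ defined by $\Psi(z)v=(Bv)(z)$.

\subsection{Irreducibility and inequivalence}

\begin{prop}\label{prop:commutant}
Let $\mathcal A_\rho$ be the algebra of operators commuting with $\M_\rho$ and $\M_\rho^*$. Every element of $\mathcal A_\rho$ is multiplication by a constant matrix that commutes with $\rho(\fb)$.
\end{prop}

\begin{proof}
Let $B\in\mathcal A_\rho$, and write $B=M_\Psi$ and $B^*=M_{\Psi'}$. If $K$ is the kernel of $\cH_\rho$, then $\Psi(z)K(z,0)=K(z,0)\Psi'(0)^*$. Since $K(0,0)$ is invertible, $\Psi'(0)$ determines $B$. So $\mathcal A_\rho$ is finite dimensional.

Conjugation by $U_g$ preserves multiplication operators and adjoints. It therefore defines a bounded continuous representation of $\tilde G$ on $\mathcal A_\rho$. This representation is trivial, because $\fg$ is semisimple and has no compact ideal. Thus $B$ commutes with $U$.

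It follows that $B$ preserves the eigenspaces of $N$, hence $\cP(V)$, and commutes with $\pi$ there. So $B$ preserves the joint kernel of $\pi(\fp^+)$, which consists of the constants. Hence $\Psi$ is constant. Finally, $(\pi(X)v)(0)=\rho(X)v$ for $X\in\fb$, so $\Psi$ commutes with $\rho(\fb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b)]
The map $\rho\mapsto\M_\rho$ is well defined by Proposition \ref{prop:construction} and Theorem \ref{thm:bounded}.

Given a homogeneous tuple, take $\cH$ and $(\rho,V)$ from Lemma \ref{lem:model}. Replace the inner product of $V$ by that of the constant functions in $\cH$. Then $\rho$ is still hermitian, since $\pi(X)v=\rho(X)v$ for $X\in\fk$. By Proposition \ref{prop:construction}, $\rho$ is regular and $\cH=\cH_\rho$. So the map is onto.

By uniqueness, $\cH_{\rho\oplus\rho'}=\cH_\rho\oplus\cH_{\rho'}$. A unitary intertwining $\M_\rho$ with $\M_{\rho'}$, extended by zero, lies in $\mathcal A_{\rho\oplus\rho'}$. By Proposition \ref{prop:commutant} it is a constant matrix intertwining $\rho$ with $\rho'$. This matrix is isometric on the constants, hence unitary. So the map is injective.

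Likewise, a projection reducing $\M_\rho$ is given by an orthogonal projection of $V$ commuting with $\rho(\fb)$. Conversely, an orthogonal decomposition of $\rho$ decomposes $\M_\rho$. This proves (b).
\end{proof}

\subsection{Similarity}
Fix a Cartan subalgebra $\mathfrak t$ of $\fk$. For each root $\gamma$ of $\fp^+$, let $H_\gamma\in i\mathfrak t$ be its coroot. These coroots span $\mathfrak t^\CC$, because $\fk$ acts faithfully on $\fp^+$. Their sum is fixed by the Weyl group of $\fk$, so it is central in $\fk^\CC$. For irreducible $\tau$, define the real number $l(\tau)$ by $\tau(\sum_\gamma H_\gamma)=-l(\tau)I$.

\begin{lem}\label{lem:constant}
Let $\tau,\tau'$ be regular and irreducible. Suppose that multiplication by a non-zero constant $B\in\Hom(V_\tau,V_{\tau'})$ is bounded from $\cH_\tau$ to $\cH_{\tau'}$. Then $l(\tau')\geq l(\tau)$. If equality holds, $B$ intertwines $\tau$ with $\tau'$.
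\end{lem}

\begin{proof}
Let $\mathcal M$ be the space of all constant multipliers from $\cH_\tau$ to $\cH_{\tau'}$. It is invariant under the natural representation $\vartheta$ of $\fk$ on $\Hom(V_\tau,V_{\tau'})$. For $B'\in\mathcal M$, the reproducing kernels satisfy $B'K_\tau(z,z)B'^*\leq CK_{\tau'}(z,z)$ with $C$ independent of $z$.

Let $e_\gamma\in\fp^+$ be the normalized root vector. We have $K_\tau(0,0)=I$. Applying \eqref{eq:qi} in the three dimensional subgroup attached to $\gamma$ gives
\[
K_\tau(se_\gamma,se_\gamma)=(1-s^2)^{\tau(H_\gamma)},\qquad0\leq s<1,
\]
and likewise for $\tau'$. So $(1-s^2)^{-\vartheta(H_\gamma)/2}B'$ stays bounded as $s\to1$. Hence $\vartheta(H_\gamma)\leq0$ on $\mathcal M$ for every $\gamma$.

The sum of these operators is the scalar $l(\tau)-l(\tau')$, which is therefore at most $0$. If it is $0$, then every $\vartheta(H_\gamma)$ vanishes on $\mathcal M$. Then $\mathfrak t$, and hence $\fk$, acts trivially on $\mathcal M$.
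\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
By Theorem \ref{thm:equal}, $\M_\rho$ is similar to $\M_{\rho^0}=\bigoplus\M_\tau$. This proves sufficiency. It also reduces necessity to the case where $\rho$ and $\rho'$ vanish on $\fp^-$.

In that case, let $M_\Psi:\cH_\rho\to\cH_{\rho'}$ be an invertible intertwiner. The maps $f(z)\mapsto f(e^{i\theta}z)$ are unitary on both spaces. Averaging over them shows that the constants $B=\Psi(0)$ and $B^{-1}$ are bounded multipliers. Group the irreducible summands of $V$ and $V'$ by the value of $l$. By Lemma \ref{lem:constant}, $B$ and $B^{-1}$ are block triangular in the same direction, and their diagonal blocks are $\fk$-equivariant. The diagonal blocks are then mutually inverse, so $\rho|_\fk$ and $\rho'|_\fk$ are equivalent.
\end{proof}

\section{Homogeneous tuples in $\mathrm B_r(\DD^n)$}\label{sec:polydisc}

\subsection{Homogeneity with respect to $\mob^n$}
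Here $\fb$ has a basis $h_1,y_1,\dots,h_n,y_n$ whose only non-zero brackets are $[h_j,y_j]=-y_j$. Put $\Lambda_j=-2\rho(h_j)$ and $Y_j=\rho(y_j)$.

\begin{defn}
A \emph{datum} of size $r$ is a family $(\Lambda,Y)=(\Lambda_j,Y_j)_{j=1}^n$ of $r\times r$ matrices such that each $\Lambda_j$ is positive definite and
\[
[\Lambda_i,\Lambda_j]=[Y_i,Y_j]=0,\qquad[\Lambda_i,Y_j]=2\delta_{ij}Y_j.
\]
Two data are \emph{equivalent} if one unitary conjugates the first family to the second. A datum is \emph{irreducible} if $0$ and $I$ are the only orthogonal projections commuting with all its matrices.
\end{defn}

For a joint eigenvalue $\lambda\in(0,\infty)^n$ of $\Lambda$, let $P_\lambda$ be the orthogonal projection onto its eigenspace. Let $K^{(\lambda)}(z,w)=\prod_j(1-z_j\bar w_j)^{-\lambda_j}$, with multiplication tuple $\M^{(\lambda)}$. In multi-index notation, with $(\lambda)_k=\prod_j(\lambda_j)_{k_j}$, define the finite sum
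\begin{equation}\label{eq:kernel}
K^{(\Lambda,Y)}(z,w)=\sum_\lambda\sum_{k,l\in\mathbb Z_{\geq0}^n}
\frac{Y^kP_\lambda(Y^l)^*}{k!\,l!\,(\lambda)_k(\lambda)_l}\;\partial_z^k\bar\partial_w^lK^{(\lambda)}(z,w).
\end{equation}
Let $\M^{(\Lambda,Y)}$ be the multiplication tuple on the space with this kernel.

\begin{thm}\label{thm:polydisc}
For all $n,r\geq1$, the map $(\Lambda,Y)\mapsto(\M^{(\Lambda,Y)})^*$ is a bijection from the equivalence classes of data of size $r$ onto the unitary equivalence classes of $\mob^n$-homogeneous tuples in $\mathrm B_r(\DD^n)$. Irreducible data correspond to irreducible tuples.

The tuple $\M^{(\Lambda,Y)}$ is similar to $\bigoplus\M^{(\lambda)}$, where $\lambda$ runs over the joint eigenvalues of $\Lambda$ with multiplicity. This multiset is a complete similarity invariant.
\end{thm}

\begin{proof}
For the character $h_j\mapsto-\lambda_j/2$, the quasi-invariant kernels are the multiples of $K^{(\lambda)}$. So the character is regular exactly when all the coefficients $(\lambda)_k/k!$ are positive, that is, when all $\lambda_j>0$. Thus data are the same as regular hermitian representations. By Theorem \ref{thm:main}, it remains to compute the kernel of $\cH_\rho$.

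By \eqref{eq:pi}, $\pi_\rho(y_j)=Y_j+z_j\Lambda_j+z_j^2\partial_j$. Put
\[
\Gamma_j=\sum_{k\geq0}Y_j^k\partial_j^k\,\big(k!\,(\Lambda_j)_k\big)^{-1}.
\]
We claim that $\Gamma_j\pi_{\rho^0}(y_j)=\pi_\rho(y_j)\Gamma_j$. Apply both sides to $z_j^mv$, where $\Lambda_jv=\alpha v$, and compare the coefficients of $z_j^{m+1-k}Y_j^kv$. With $c_k=1/(k!(\alpha)_k)$ and $c_{-1}=0$, the claim becomes
\[
(m+1)(\alpha+m)c_k=c_{k-1}+(m+1-k)(\alpha+m+k)c_k.
\]
This reduces to $k(\alpha+k-1)c_k=c_{k-1}$, which holds.

For $i\neq j$, the operator $\Gamma_j$ commutes with $Y_i$, $\Lambda_i$, $z_i$ and $\partial_i$. It also fixes the constants. So the operator $\Gamma$ of Proposition \ref{prop:construction} is
\[
\Gamma=\Gamma_1\cdots\Gamma_n=\sum_\lambda\sum_k\frac{Y^kP_\lambda\,\partial^k}{k!\,(\lambda)_k}.
\]
Applying it in both variables to the kernel $\sum_\lambda K^{(\lambda)}P_\lambda$ of $\cH_{\rho^0}$ gives \eqref{eq:kernel}.
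\end{proof}

\subsection{Homogeneity with respect to $\Aut(\DD^n)$}
The group $\Aut(\DD^n)$ is generated by $\mob^n$ and the permutations of the coordinates. Call a datum \emph{symmetric} if it is equivalent to $(\Lambda_{s(j)},Y_{s(j)})_{j=1}^n$ for every permutation $s$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\RR^n$, and let $\mathbf 1=\sum\varepsilon_j$. We define two families of data on a space with orthonormal basis $v_0,\dots,v_n$. In both, $v_0$ has joint eigenvalue $\alpha\mathbf 1$, the parameter $\mu$ is positive, and $Y_j$ vanishes on the basis vectors not mentioned.
\begin{itemize}
\item[(I)] $\alpha>0$, the vector $v_j$ has joint eigenvalue $\alpha\mathbf 1+2\varepsilon_j$, and $Y_jv_0=\mu v_j$.
\item[(II)] $\alpha>2$, the vector $v_j$ has joint eigenvalue $\alpha\mathbf 1-2\varepsilon_j$, and $Y_jv_j=\mu v_0$.
\end{itemize}

\begin{thm}\label{thm:aut}
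Let $n\geq2$.
\begin{itemize}
\item[(a)] Up to unitary equivalence, the $\Aut(\DD^n)$-homogeneous tuples in $\mathrm B_r(\DD^n)$ are the tuples $(\M^{(\Lambda,Y)})^*$ with $(\Lambda,Y)$ symmetric.
\item[(b)] None of them is irreducible if $2\leq r\leq n$.
\item[(c)] For $r=n+1$, the irreducible ones are given by {\rm(I)} and {\rm(II)}, and these are mutually inequivalent.
\item[(d)] Irreducible ones exist for every $r>n^2+n$. If $n=2$, they exist if and only if $r\neq2$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Renaming the variables in \eqref{eq:kernel} shows that permuting the tuple amounts to permuting the datum. Now apply Theorem \ref{thm:polydisc}.

(b) Take an irreducible symmetric datum of size $r>1$. Some $Y_j$ is non-zero, since otherwise the datum would be diagonal. So there are joint eigenvalues $\lambda$ and $\lambda+2\varepsilon_j$. The set of joint eigenvalues is invariant under permutations, and these two points lie in different orbits because their coordinate sums differ. They are not both multiples of $\mathbf 1$, and the orbit of a point that is not such a multiple has at least $n$ elements. Hence $r\geq n+1$.

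(c) If $r=n+1$, one of the two points in (b) equals $\alpha\mathbf 1$. The other orbit is then $\{\alpha\mathbf 1+2\varepsilon_j\}_j$ or $\{\alpha\mathbf 1-2\varepsilon_j\}_j$, and all multiplicities are one. So each $Y_j$ has at most one non-zero matrix entry, and by symmetry its modulus $\mu>0$ does not depend on $j$. Changing the phases of the basis vectors gives (I) or (II).

Conversely, these are symmetric data. They are irreducible, because a commuting projection is diagonal and the $Y_j$ force its entries to agree. The joint eigenvalues and $\mu=\|Y_1\|$ distinguish them.

(d) Let $r>n^2+n$. Write $r=a+n(a+m)$ with $1\leq a\leq n$; then $m\geq1$. Take $V_0=\CC^a$ with joint eigenvalue $\mathbf 1$. For each $j$, take $V_{j,1}=\CC^a$ and $V_{j,2}=\dots=V_{j,m+1}=\CC$, where $V_{j,k}$ has joint eigenvalue $\mathbf 1+2k\varepsilon_j$. On the orthogonal sum of these spaces, let $Y_j$ act by
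\[
V_0\xrightarrow{\ \operatorname{diag}(1,2,\dots,a)\ }V_{j,1}\xrightarrow{\ (1,\dots,1)\ }V_{j,2}\xrightarrow{\ 1\ }\cdots\xrightarrow{\ 1\ }V_{j,m+1}
\]
and by zero elsewhere. Since $Y_iY_j=0$ for $i\neq j$, this is a symmetric datum of size $r$.

A commuting orthogonal projection preserves each summand and commutes with $Y_j^*Y_j$. So it is diagonal on $V_0$, and it is given by the same diagonal matrix on $V_{j,1}$. There it commutes with the matrix whose entries all equal $1$, so it is a scalar. Following the arrows, it is the same scalar on every summand. Thus the datum is irreducible.

Finally, let $n=2$ and $r\neq2$. Choose a symmetric Young diagram in $\mathbb Z^2_{\geq0}$ with $r$ boxes: a hook if $r$ is odd, and a hook together with the box $(1,1)$ if $r$ is even. Take an orthonormal basis $v_k$ indexed by the boxes, and set $v_k=0$ outside the diagram. Put $\Lambda_jv_k=(1+2k_j)v_k$ and $Y_jv_k=v_{k+\varepsilon_j}$. This datum is symmetric, and it is irreducible by the argument in (c).
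\end{proof}

\begin{rem}
For $n=2$, the families (I) and (II) are the $\Aut(\DD^2)$-homogeneous pairs of Type I and Type II in \cite{DH1}, in different parameters. Part (b) contains the non-existence results of \cite{DH1} for $r=2$ and $r=3$. For $n\geq3$ and $n+1<r\leq n^2+n$, part (a) reduces the existence of irreducible tuples to a question about $r\times r$ matrices, but we do not give a closed list of the ranks that occur.
\end{rem}

\end{document}
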